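\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\FIN}{\mathrm{FIN}}
\DeclareMathOperator{\non}{non}

\begin{document}

\title{Luzin sets and Shelah-Stepr\={a}ns families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Brendle, Guzm\'an, Hru\v{s}\'ak and
Raghavan: consistently, $\non(\M)=\aleph_1$ and no almost disjoint family of
size $\aleph_1$ is Shelah-Stepr\={a}ns, even for block sequences. We show that,
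given an almost disjoint family and a Luzin set, either the Mathias forcing of
the family preserves the Luzin set, or the family fails to be block
Shelah-Stepr\={a}ns after adding one Cohen real. The model is then obtained by
a finite support iteration of $\sigma$-centered forcings, and its continuum may
be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In \cite{Raghavan} Raghavan isolated a strong form of maximality for almost
disjoint families, motivated by the work of Shelah and Stepr\={a}ns \cite{ShSt}
on the Calkin algebra. We begin with the definitions. An \emph{\textsf{AD}
family} is an infinite collection $\A$ of infinite subsets of $\omega$ with
pairwise finite intersections. Its ideal $\I(\A)$ consists of the sets
$B\subseteq\omega$ such that $B\subseteq^*\bigcup F$ for some finite
$F\subseteq\A$. Since $\A$ is infinite, every member of $\I(\A)$ has infinite
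complement. Let $\FIN$ be the set of non-empty finite subsets of $\omega$. We
call $X\subseteq\FIN$ \emph{positive} (for $\A$) if every $B\in\I(\A)$ is
disjoint from some member of $X$. A \emph{block sequence} is a finite or
infinite sequence $t_0,t_1,\dots$ in $\FIN$ with $\max t_n<\min t_{n+1}$.

\begin{definition}
An \textsf{AD} family $\A$ is \emph{Shelah-Stepr\={a}ns} if, whenever
$X\subseteq\FIN$ is positive, some $B\in\I(\A)$ contains infinitely many members
of $X$. It is \emph{block Shelah-Stepr\={a}ns} if this holds for those positive
$X$ that are enumerated by a block sequence.
\end{definition}

Small families of this kind exist in many models. Brendle, Guzm\'an,
Hru\v{s}\'ak and Raghavan \cite{BGHR} constructed a Shelah-Stepr\={a}ns family of
size $\aleph_1$ from $\Diamond(\mathfrak b)$, and Pelayo-G\'omez \cite{Pelayo}
recently obtained one from $\mathfrak d=\aleph_1$. In contrast, the main result
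of \cite[Section 9]{BGHR} is that $\non(\M)$, the least size of a non-meager set
of reals, can be $\aleph_1$ while no \textsf{AD} family of size $\aleph_1$ is
Shelah-Stepr\={a}ns or block Shelah-Stepr\={a}ns. Their proof takes up Sections
7--9 of that paper. A family is diagonalized by adding $\aleph_1$ Cohen reals
and then forcing with infinite block sequences. Properness is proved by means of
generic fusion sequences, and $\non(\M)$ is controlled by a preservation theorem
for countable support iterations, based on slaloms.

In this note we prove the same theorem using only Cohen forcing and Mathias
forcing with an ideal, iterated with finite support. We keep $\non(\M)$ small by
preserving a fixed Luzin set. The new step is Proposition~\ref{dichotomy}, which
applies to every \textsf{AD} family: if its Mathias forcing destroys the Luzin
set, then there is no need to diagonalize the family, because it is not block
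Shelah-Stepr\={a}ns in the Cohen extension. The resulting
Theorem~\ref{main} allows $\cc$ to be any regular cardinal above $\aleph_1$, and
it excludes all families of size less than $\cc$.

Several ingredients come from earlier work. The closest is
\cite[Section 5.1]{BGHR}, where Mathias forcings of Hurewicz ideals are iterated
with finite support while keeping $\mathfrak b=\mathfrak s=\aleph_1$. Our Luzin
set takes the place of the tail block-splitting family used there. The idea of
obtaining a positive block sequence from a Cohen real is found in
\cite[Section 5.2]{BGHR}, and almost disjointness is exploited through disjoint
finite subfamilies in \cite[Sections 4.1 and 8]{BGHR}. The analysis of Mathias
forcing by positive subsets of $\FIN$ is due to Hru\v{s}\'ak and Minami
\cite{HM}. Chodounsk\'y, Guzm\'an and Hru\v{s}\'ak \cite[Section 4]{CGH} proved
that this forcing adds no eventually different real exactly when every sequence
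of positive sets has a positive selector, and Claim~\ref{positive} below is
similar to a step in their argument. Our proof does not depend on any of these
results. It assumes only the $\Delta$-system lemma and basic forcing theory.

\section{Notation}

For $\sigma\in2^{<\omega}$ let $[\sigma]=\{x\in2^\omega\mid\sigma\subseteq x\}$.
A set $Z\subseteq2^\omega$ is nowhere dense if and only if every
$\sigma\in2^{<\omega}$ has an extension $\tau$ with $Z\cap[\tau]=\emptyset$. For
a fixed set $Z$, this is absolute between transitive models containing $Z$.

Let $\langle\PP_\alpha,\dot\QQ_\alpha\mid\alpha<\delta\rangle$ be a finite
support iteration of ccc forcings. We regard $\PP_\alpha$ as a subset of
$\PP_\delta$, and write $G_\alpha=G\cap\PP_\alpha$ when $G\subseteq\PP_\delta$
is generic over $V$. We use three textbook facts (see \cite{BJ,Kunen}). First,
$\PP_\delta$ is ccc. Second, if $\operatorname{cf}(\delta)>\omega$, then every
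family of fewer than $\operatorname{cf}(\delta)$ reals in $V[G]$ belongs to
$V[G_\alpha]$ for some $\alpha<\delta$. Third, if the iterands are atomless and
$\alpha+\omega\leq\delta$, then $V[G_{\alpha+\omega}]$ contains a Cohen real
over $V[G_\alpha]$.

\section{Preserving Luzin sets}

\begin{definition}
An uncountable set $L\subseteq2^\omega$ is a \emph{Luzin set} if all its nowhere
dense subsets are countable. A forcing \emph{preserves} $L$ if every condition
forces that $L$ is still a Luzin set.
\end{definition}

Uncountable subsets of a Luzin set are non-meager, so the existence of a Luzin
set implies $\non(\M)=\aleph_1$. Under \textsf{CH} there is one, by the classical
construction of Mahlo and Luzin: list the closed nowhere dense sets as
$\langle K_\alpha\mid\alpha<\omega_1\rangle$, and at step $\alpha$ pick a new
point outside $\bigcup_{\beta<\alpha}K_\beta$.

The next lemma is a standard preservation fact (compare \cite{JS} and
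\cite[Chapter 6]{BJ}). We include its proof.

\begin{lemma}\label{preservation}
Let $L$ be a Luzin set.
\begin{enumerate}
\item Every countable forcing preserves $L$.
\item Let $\langle\PP_\alpha,\dot\QQ_\alpha\mid\alpha<\delta\rangle$ be a finite
support iteration of ccc forcings, where $\delta$ is a limit ordinal. If
$\PP_\alpha$ preserves $L$ for every $\alpha<\delta$, then so does $\PP_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the forcing is ccc, so $L$ stays uncountable. Let $G$ be generic,
and let $Z\in V[G]$ be a nowhere dense subset of $L$ with name $\dot Z$. We show
that $Z$ is countable.

For (1), $Z$ is the union of the countably many sets
$\{x\in L\mid p\Vdash x\in\dot Z\}$ with $p\in G$. Each is nowhere dense and
belongs to $V$, so it is countable.

For (2), suppose first that $\langle\delta_n\mid n\in\omega\rangle$ is cofinal
in $\delta$. Since supports are finite, $Z$ is the union of the sets
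\[
Z_n=\{x\in L\mid\exists p\in G_{\delta_n}\ (p\Vdash_{\PP_\delta}x\in\dot Z)\}.
\]
Each $Z_n$ is nowhere dense and belongs to $V[G_{\delta_n}]$, so it is countable.
If instead $\operatorname{cf}(\delta)>\omega$, then the tree of finite initial
segments of members of $Z$ lies in $V[G_\alpha]$ for some $\alpha<\delta$. So
does the set $L\cap\overline Z$ of its branches that belong to $L$. This set is
nowhere dense, hence countable, and it contains $Z$.
\end{proof}

\section{The partial orders}

\begin{definition}
A \emph{witness} for an \textsf{AD} family $\A$ is a block sequence
$\langle t_n\mid n\in\omega\rangle$ such that every $B\in\I(\A)$ satisfies the
following:
\begin{enumerate}
\item[(a)] $t_n\cap B=\emptyset$ for some $n$;
\item[(b)] $t_n\subseteq B$ for only finitely many $n$.
\end{enumerate}
\end{definition}

Thus $\A$ has a witness if and only if it is not block Shelah-Stepr\={a}ns. It
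suffices to check (a) and (b) for the sets $B=m\cup\bigcup F$ with $m\in\omega$
and $F\in[\A]^{<\omega}$. Forcing adds no new sets of this form, so \emph{a
witness remains a witness in every forcing extension}.

The \emph{Mathias forcing} $\MM(\A)$ is the set
$[\omega]^{<\omega}\times\I(\A)$, where $(s',B')\leq(s,B)$ means that
$s\subseteq s'$, $B\subseteq B'$ and $(s'\setminus s)\cap B=\emptyset$. It is
atomless and $\sigma$-centered, and has size $\cc$. By density, the union of the
first coordinates of the conditions in the generic filter is infinite and has
finite intersection with each member of $\A$. The singletons of its elements,
in increasing order, form a witness for $\A$.

\begin{proposition}\label{dichotomy}
Let $\A$ be an \textsf{AD} family and $L$ a Luzin set. If $\MM(\A)$ does not
preserve $L$, then Cohen forcing adds a witness for $\A$.
\end{proposition}

\begin{proof}
Fix an $\MM(\A)$-name $\dot Z$ such that every condition forces $\dot Z$ to be a
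nowhere dense subset of $L$, and some condition forces it to be uncountable. For
uncountably many $x\in L$ we can then choose a condition $(s_x,B_x)$ forcing
$x\in\dot Z$, and a finite $F_x\subseteq\A$ with $B_x\subseteq^*\bigcup F_x$. By
the pigeonhole principle and the $\Delta$-system lemma, there are an uncountable
set $Y$ of such points, a finite $s\subseteq\omega$ and a finite $R\subseteq\A$
such that
\[
s_x=s\quad\text{and}\quad F_x\cap F_y=R\qquad\text{for all distinct }x,y\in Y.
\]
For $t\subseteq\omega$, finite or infinite, put
\[
Y(t)=\{x\in Y\mid B_x\cap t=\emptyset\}.
\]
Note that $t\subseteq t'$ implies $Y(t')\subseteq Y(t)$. Let $X_n$ be the set of
all $t\in\FIN$ such that $t\cap\bigcup R=\emptyset$ and every $\sigma\in2^n$ has
an extension $\tau$ with $Y(t)\cap[\tau]=\emptyset$.

\begin{claim}\label{positive}
Each $X_n$ is positive.
\end{claim}

\begin{proof}
Let $B\in\I(\A)$. Enlarging $B$, we may assume $\bigcup R\subseteq B$. Since
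$\dot Z$ is forced to be nowhere dense, for each $\sigma\in2^n$ there are
$\tau_\sigma\supseteq\sigma$ and a condition
$(s\cup t_\sigma,C_\sigma)\leq(s,B)$, with $t_\sigma\cap B=\emptyset$, that
forces $\dot Z\cap[\tau_\sigma]=\emptyset$. If $x\in Y(t_\sigma)$, then
$(s\cup t_\sigma,C_\sigma\cup B_x)$ extends both this condition and $(s,B_x)$.
The latter forces $x\in\dot Z$, so $x\notin[\tau_\sigma]$. Hence
$Y(t_\sigma)\cap[\tau_\sigma]=\emptyset$. Now pick $k\in\omega\setminus B$. The
set $\{k\}\cup\bigcup_{\sigma\in2^n}t_\sigma$ belongs to $X_n$ and is disjoint
from $B$.
\end{proof}

Let $\QQ$ consist of the finite block sequences
$\langle t_0,\dots,t_{k-1}\rangle$ with $t_n\in X_n$ for all $n<k$, ordered by
end-extension. By Claim~\ref{positive}, and because $\I(\A)$ contains the finite
sets, any condition can be extended by a further block disjoint from any given
$B\in\I(\A)$. In particular, $\QQ$ is atomless. Being countable, it is equivalent
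to Cohen forcing. By density, it adds an infinite block sequence
$\langle t_n\mid n\in\omega\rangle$ that satisfies (a) and has $t_n\in X_n$ for
all $n$.

We check (b) in the extension by $\QQ$. There $Y$ is still uncountable, and $L$
is still a Luzin set by Lemma~\ref{preservation}(1). If (b) fails, then some
union $C$ of infinitely many of the $t_n$ belongs to $\I(\A)$. As $C$ is disjoint
from $\bigcup R$, we have $C\subseteq^*\bigcup H$ for a finite
$H\subseteq\A\setminus R$. Each member of $H$ lies in $F_x$ for at most one
$x\in Y$. So for all but finitely many $x\in Y$ we have $F_x\cap H=\emptyset$,
and then $B_x\cap C$ is finite by almost disjointness. This shows that
\[
Y\subseteq^*\bigcup_{m\in\omega}Y(C\setminus m).
\]
For each $m$ there are arbitrarily large $n$ with $t_n\subseteq C\setminus m$,
and hence with $Y(C\setminus m)\subseteq Y(t_n)$. Since $t_n\in X_n$, it follows
that $Y(C\setminus m)$ is nowhere dense. It is a subset of $L$, so it is
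countable. Therefore $Y$ is countable, a contradiction.
\end{proof}

\begin{corollary}\label{step}
For every \textsf{AD} family $\A$ and every Luzin set $L$, at least one of
$\MM(\A)$ and Cohen forcing both preserves $L$ and adds a witness for $\A$.
\end{corollary}

\begin{proof}
The first always adds a witness and the second always preserves $L$, so this
follows from Proposition~\ref{dichotomy}.
\end{proof}

Although we will not need this, neither forcing works for all families. A
Shelah-Stepr\={a}ns family has no witness in the Cohen extension
\cite[Section 8]{BGHR}. On the other hand, under \textsf{CH} there is a block
Shelah-Stepr\={a}ns family whose Mathias forcing adds a dominating real
\cite[Section 5.2]{BGHR}, and thus preserves no Luzin set.

\section{The main result}

The theorem of Brendle, Guzm\'an, Hru\v{s}\'ak and Raghavan follows from the next
statement by taking $\kappa=\aleph_2$.

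\begin{theorem}\label{main}
Assume \textsf{GCH} and let $\kappa\geq\aleph_2$ be regular. Some finite support
iteration of $\sigma$-centered forcings forces the following:
\begin{enumerate}
\item $\cc=\kappa$.
\item There is a Luzin set, and so $\non(\M)=\aleph_1$.
\item No \textsf{AD} family of size less than $\kappa$ is Shelah-Stepr\={a}ns or
block Shelah-Stepr\={a}ns.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a Luzin set $L$. We define a finite support iteration
$\langle\PP_\alpha,\dot\QQ_\alpha\mid\alpha<\kappa\rangle$ such that $\PP_\alpha$
preserves $L$ for every $\alpha\leq\kappa$. At stage $\alpha$ we are given, by
bookkeeping, a $\PP_\alpha$-name $\dot\A_\alpha$ for an \textsf{AD} family. Let
$\dot\QQ_\alpha$ name a forcing provided by Corollary~\ref{step}, applied to
$\dot\A_\alpha$ and $L$ in the extension by $\PP_\alpha$. Then $\PP_{\alpha+1}$
preserves $L$, and Lemma~\ref{preservation}(2) takes care of the limit stages.

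The bookkeeping is the usual one. We have $\kappa^{<\kappa}=\kappa$, and each
iterand has size at most the continuum of its model. By induction, each
$\PP_\alpha$ with $\alpha\leq\kappa$ has a dense subset of size at most $\kappa$
and forces $\cc\leq\kappa$. Over this dense subset there are at most $\kappa$
nice names for sequences of fewer than $\kappa$ subsets of $\omega$. Every
\textsf{AD} family of size less than $\kappa$ in the final model appears in an
intermediate model, so we can arrange that each of them is the value of some
$\dot\A_\alpha$.

Let $G\subseteq\PP_\kappa$ be generic. Cohen reals are added cofinally often,
which gives (1), and $L$ is a Luzin set in $V[G]$, which gives (2). If
$\A\in V[G]$ is an \textsf{AD} family of size less than $\kappa$, choose $\alpha$
with $\A=\dot\A_\alpha[G_\alpha]$. Then $V[G_{\alpha+1}]$ contains a witness for
$\A$, and it is still a witness in $V[G]$. Hence $\A$ is not block
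Shelah-Stepr\={a}ns in $V[G]$, and in particular it is not Shelah-Stepr\={a}ns.
\end{proof}

Theorem~\ref{main} says nothing about families of size $\cc$. It therefore does
not settle the question, raised at the end of \cite{BGHR}, of whether
$\non(\M)=\aleph_1$ can hold in a model without any Shelah-Stepr\={a}ns families.

\end{document}
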